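\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cont}{\mathrm{Cont}_0}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[An elementary proof of Nakamura's dichotomy]{An elementary proof of Nakamura's dichotomy on the contactomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura defined a pseudo-metric on the contactomorphism group by one-sided bounds on Hamiltonians and showed that it is either zero or a metric. On a closed manifold it induces the interval topology, and it is zero exactly when there is a positive loop. His proof, like the independent one of Allais and Arlove, rests on Tsuboi's simplicity theorem for $C^1$-contactomorphisms. We give a short proof of the full result from Darboux's theorem and calculus. It uses no simplicity or perfectness theorem, no fragmentation lemma, and no contactomorphisms of finite regularity. The argument also applies to the universal cover.
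\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected manifold of dimension $2n+1$ without boundary, not necessarily compact, and $\xi=\ker\alpha$ is a contact structure cooriented by the form $\alpha$. We write $G=\Cont(M,\xi)$ for the identity component of its group of compactly supported contactomorphisms. A \emph{path} is a smooth family $\phi_t\in G$, $t\in[0,1]$, supported in a fixed compact set. Any two elements of $G$ are joined by a path. The \emph{Hamiltonian} $H_t$ of a path is given by $H_t\circ\phi_t=\alpha(\partial_t\phi_t)$. Every smooth compactly supported $H_t$ is the Hamiltonian of exactly one path $\phi^H_t$ with $\phi^H_0=\id$, see \cite[Section 2.3]{gei08}.

\medskip

Eliashberg and Polterovich \cite{ep00} began the study of $G$ through the signs of Hamiltonians. Suppose that $M$ is compact. A path is \emph{positive} if its Hamiltonian is positive everywhere, and $\phi\ll\psi$ means that some positive path leads from $\phi$ to $\psi$. A \emph{positive loop} is a positive path with equal endpoints, and $(M,\xi)$ is \emph{strongly orderable} if there is none. The sets
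\[
I_{\phi_0,\phi_1}\coloneqq\{\psi\in G\mid \phi_0\ll\psi\ll\phi_1\}
\]
generate the \emph{interval topology} of Chernov and Nemirovski, who raised the following problem.

\begin{que}[\cite{cn20}]\label{que}
Does strong orderability force the interval topology to be Hausdorff?
\end{que}

One can also measure the size of Hamiltonians. For any $M$, the \emph{Shelukhin--Hofer metric} \cite{she17} is
\[
d^\alpha_{SH}(\phi,\psi)\coloneqq\inf\int_0^1\max_M|H_t|\,dt,
\]
where the infimum runs over all paths from $\phi$ to $\psi$. Nakamura \cite{nak23} considered the one-sided quantities
\[
\delta^\pm_\alpha(\phi,\psi)\coloneqq\inf\{\eps\in\R\mid \text{some path from $\phi$ to $\psi$ has $\pm H_t\le\eps$ for all $t$}\}
\]
and set
\[
d_\alpha\coloneqq\max\{\delta^+_\alpha,\delta^-_\alpha,0\}.
\]
These definitions have precursors in \cite{fpr18} and in Arlove's thesis, see \cite[Remark 1.4]{nak23}. Nakamura's main theorem answers Question \ref{que} affirmatively.

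\begin{thm}[{\cite[Theorem 1.3]{nak23}}]\label{thm:main}
The function $d_\alpha$ is a pseudo-metric on $G$ with $d_\alpha\le d^\alpha_{SH}$, and it is either non-degenerate or identically zero. For compact $M$, it induces the interval topology, and it is identically zero if and only if $G$ contains a positive loop.
\end{thm}

The difficulty lies in the dichotomy. The elements at distance zero from the identity form a normal subgroup $N$, and one has to show that $N$ is trivial or all of $G$. We know of two earlier proofs, that of Nakamura and, for closed $M$, that of Allais and Arlove \cite{aa23}. Both extend the problem to the group of $C^1$-contactomorphisms and invoke Tsuboi's theorem \cite{tsu08} that its identity component is simple. As noted in \cite{nak23}, Rybicki's theorem \cite{ryb10} on the smooth group can be used instead.

\medskip

The purpose of this note is to prove Theorem \ref{thm:main} without these deep results. Suppose that an element of $N$ displaces a Darboux ball. Modulo $N$, contactomorphisms supported in the ball then commute, so conjugating one of them by a contraction of the ball does not change its distance to the identity. But this conjugation makes its Hamiltonian as small as we like. Hence flows supported in the ball lie in $N$. By a partition of unity, every path is then tangent at each moment to a coset of $N$, and its distance to the identity has derivative zero.

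\begin{rmk}
Several ingredients come from earlier work. The use of displacement to control commutators is due to Eliashberg and Polterovich \cite{ep93}. Shelukhin carried it over to contact pseudo-norms in \cite[Remark 7]{she17}, where identical vanishing is again deduced from simplicity. Conjugation by contractions is a familiar tool for conjugation-invariant norms \cite{bip08,fpr18}, for upper bounds on $d^\alpha_{SH}$ \cite{she17,hs24}, and in $C^0$-contact topology \cite[Lemma 6.1]{ss24}. Our last step is a first-order form of the Lie--Trotter product formula, and it takes the place of the fragmentation lemma \cite{ban97}. What we add is the observation that these devices together suffice for the dichotomy. The other assertions of Theorem \ref{thm:main} were elementary already. We prove them in full, along the lines of \cite{nak23} and with a shorter reparametrization argument.
\end{rmk}

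\section{Main results}

\subsection{Distances on $\Cont(M,\xi)$}

For $\psi\in G$ define $\lambda_\psi>0$ by $\psi^*\alpha=\lambda_\psi\alpha$. This function equals $1$ outside a compact set. Let $\phi_t$ and $\psi_t$ be paths with Hamiltonians $H_t$ and $K_t$, and let $\sigma:[0,1]\to[0,1]$ be smooth. By the chain rule,
\begin{align}
\psi_t\phi_t\quad&\text{has Hamiltonian}\quad K_t+(\lambda_{\psi_t}H_t)\circ\psi_t^{-1},\label{eq:product}\\
\phi_{\sigma(t)}\quad&\text{has Hamiltonian}\quad \sigma'(t)H_{\sigma(t)}.\label{eq:time}
\end{align}
We use the notation
\[
|\phi|\coloneqq d_\alpha(\id,\phi),\qquad N\coloneqq\{\phi\in G\mid |\phi|=0\}.
\]

\begin{prop}\label{prop:basic}
The following hold.
\begin{itemize}
\item[(i)] (pseudo-metric) $d_\alpha$ is a right-invariant pseudo-metric, and $d_\alpha\le d^\alpha_{SH}$.
\item[(ii)] (null subgroup) $N$ is a normal subgroup of $G$, and $|\cdot|$ is constant on each coset of $N$.
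\end{itemize}
\end{prop}

\begin{proof}
(i) Constant paths give $d_\alpha(\phi,\phi)=0$. Right translation does not change Hamiltonians, so $d_\alpha$ is right-invariant. Reversing time gives $\delta^+_\alpha(\phi,\psi)=\delta^-_\alpha(\psi,\phi)$, so $d_\alpha$ is symmetric. Lemma \ref{lem:integral} below expresses $\max\{\delta^\pm_\alpha,0\}$ as an infimum of integrals which are at most $\int_0^1\max_M|H_t|\,dt$. Hence $d_\alpha\le d^\alpha_{SH}$. By \eqref{eq:time}, these integrals do not change when a path is monotonically reparametrized to be constant near its ends, and they add up when two such paths are concatenated. This gives the triangle inequality.

(ii) By (i) we have $|\phi\psi|\le|\phi|+|\psi|$ and $|\phi^{-1}|=|\phi|$. Thus $N$ is a subgroup and $|\cdot|$ is constant on its cosets. By \eqref{eq:product},
\begin{equation}\label{eq:conj}
\psi\phi^H_t\psi^{-1}\quad\text{has Hamiltonian}\quad(\lambda_\psi H_t)\circ\psi^{-1}.
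\end{equation}
Therefore $|\psi\phi\psi^{-1}|\le(\max_M\lambda_\psi)\,|\phi|$, and $N$ is normal.
\end{proof}

For compact $M$, let $\phi^\alpha_t$ be the Reeb flow. It preserves $\alpha$ and has Hamiltonian $1$.

\begin{prop}\label{prop:topology}
Let $M$ be compact. For all $\phi\in G$ and $\eps>0$,
\begin{equation}\label{eq:ball}
\{\psi\in G\mid d_\alpha(\phi,\psi)<\eps\}=I_{\phi^\alpha_{-\eps}\phi,\;\phi^\alpha_\eps\phi}.
\end{equation}
Moreover, $d_\alpha$ induces the interval topology.
\end{prop}

\begin{proof}
Let $a,b\in\R$ and $r(t)=a+t(b-a)$. The map $\phi_t\mapsto\phi^\alpha_{r(t)}\phi_t$ is a bijection from the paths joining $\phi$ to $\psi$ onto those joining $\phi^\alpha_a\phi$ to $\phi^\alpha_b\psi$. It replaces $H_t$ by $b-a+H_t\circ\phi^\alpha_{-r(t)}$. Since $[0,1]\times M$ is compact, it follows that
\begin{equation}\label{eq:order}
\phi^\alpha_a\phi\ll\phi^\alpha_b\psi\quad\Longleftrightarrow\quad\delta^-_\alpha(\phi,\psi)<b-a.
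\end{equation}
Together with $\delta^+_\alpha(\phi,\psi)=\delta^-_\alpha(\psi,\phi)$, this proves \eqref{eq:ball}. So every open ball is an interval.

Conversely, let $\phi\in I_{\phi_0,\phi_1}$. By \eqref{eq:order}, both $\delta^-_\alpha(\phi_0,\phi)$ and $\delta^-_\alpha(\phi,\phi_1)$ are less than $-\eps$ for some $\eps>0$. By \eqref{eq:order} again, $\phi_0\ll\phi^\alpha_{-\eps}\phi$ and $\phi^\alpha_\eps\phi\ll\phi_1$. The relation $\ll$ is transitive: if $u_t$ and $v_t$ are positive paths with $u_1=v_0$, then $v_tv_0^{-1}u_t$ is a positive path from $u_0$ to $v_1$ by \eqref{eq:product}. Hence the ball \eqref{eq:ball} lies in $I_{\phi_0,\phi_1}$, and intervals are open for $d_\alpha$.
\end{proof}

The rest of Theorem \ref{thm:main} is the following statement, which we prove in Section \ref{sec:proofs}.

\begin{thm}\label{thm:dichotomy}
If $d_\alpha$ is degenerate, then $d_\alpha\equiv0$. For compact $M$, this happens if and only if $G$ contains a positive loop.
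\end{thm}

\subsection{Distances on the universal cover}

Let $\pi:\widetilde G\to G$ be the universal cover. A path in $\widetilde G$ is a lift of a path in $G$, and its Hamiltonian is that of its projection. The definitions of the introduction then give a function $\widetilde d_\alpha$ and, for compact $M$, an interval topology on $\widetilde G$. Propositions \ref{prop:basic} and \ref{prop:topology} and Lemma \ref{lem:integral} hold on $\widetilde G$ with the same proofs. Our argument also recovers Nakamura's result in this setting.

\begin{thm}[{\cite[Theorem 2.6]{nak23}}]\label{thm:cover}
If $\widetilde d_\alpha(f_0,f_1)=0$ for some $f_0,f_1\in\widetilde G$ with $\pi(f_0)\ne\pi(f_1)$, then $\widetilde d_\alpha\equiv0$. For compact $M$, this happens if and only if $G$ contains a contractible positive loop.
\end{thm}

\section{Reparametrizations of paths}

Here we supply the formula used in Proposition \ref{prop:basic}.

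\begin{lem}\label{lem:integral}
For all $\phi,\psi\in G$ and either sign,
\[
\max\{\delta^\pm_\alpha(\phi,\psi),0\}=\inf\int_0^1\max\Big\{\max_M(\pm H_t),0\Big\}\,dt,
\]
where the infimum runs over all paths from $\phi$ to $\psi$.
\end{lem}

\begin{proof}
For a given path, call the integrand $m(t)$. It is continuous and non-negative. If $\pm H_t\le\eps$ for all $t$, then $\int_0^1m\le\max\{\eps,0\}$. This proves ``$\ge$''.

Now take any smooth function $b>m$ and put $c=\int_0^1b>0$. Let $\sigma$ be the inverse of the diffeomorphism $t\mapsto c^{-1}\int_0^tb$ of $[0,1]$. Then $\sigma'=c/(b\circ\sigma)$, so $\pm\sigma'(t)H_{\sigma(t)}\le c$. By \eqref{eq:time}, $\max\{\delta^\pm_\alpha(\phi,\psi),0\}\le c$. As $c$ can be arbitrarily close to $\int_0^1m$, this proves ``$\le$''.
\end{proof}

\section{Proofs of Theorems \ref{thm:dichotomy} and \ref{thm:cover}}\label{sec:proofs}

\subsection{Proof of the first part of Theorem \ref{thm:dichotomy}}

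Suppose that $d_\alpha$ is degenerate. By right-invariance, $N\ne\{\id\}$. By a \emph{Darboux ball} we mean an open Euclidean ball about the origin in local coordinates $(q,p,z)$ in which $\alpha=dz-p\,dq$. Darboux's theorem \cite[Theorem 2.5.1]{gei08} says that every point is the centre of one.

\medskip
\noindent\textbf{Step 1.} \emph{Every $x\in M$ lies in a Darboux ball $U$ with $h(U)\cap U=\emptyset$ for some $h\in N$.}

Compactly supported contact vector fields span every tangent space, so the orbits of $G$ in $M$ are open. Since $M$ is connected, $G$ acts transitively. A non-trivial element of $N$ therefore has a conjugate $h\in N$ with $h(x)\ne x$. Any sufficiently small Darboux ball centred at $x$ will do.

\medskip
\noindent\textbf{Step 2.} \emph{If $U$ is such a ball and $F\in C^\infty_c(U)$, then $\phi^F_t\in N$ for all $t\in\R$.}

Since $\phi^F_t=\phi^{tF}_1$, it suffices to treat $f=\phi^F_1$. Choose a smaller concentric open ball $B\subset U$ containing $\supp F$. The flow
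\[
(q,p,z)\longmapsto(e^{-s}q,\,e^{-s}p,\,e^{-2s}z)
\]
pulls $\alpha$ back to $e^{-2s}\alpha$, and it maps $B$ into itself for $s\ge0$. Multiply its Hamiltonian by a function in $C^\infty_c(U)$ which equals $1$ on $B$. The resulting flow $\psi_s\in G$ is supported in $U$ and satisfies $\lambda_{\psi_s}=e^{-2s}$ on $B$ for $s\ge0$.

The map $h\psi_sh^{-1}$ is supported in $h(U)$, so it commutes with $f$. It has the same image in $G/N$ as $\psi_s$, because $h\in N$. Hence $\psi_sf\psi_s^{-1}$ and $f$ lie in the same coset of $N$. Proposition \ref{prop:basic}(ii) and \eqref{eq:conj} now give
\[
|f|=|\psi_sf\psi_s^{-1}|\le\max_M|\lambda_{\psi_s}F|=e^{-2s}\max_M|F|\qquad\text{for all }s\ge0.
\]
Thus $|f|=0$.

\medskip
\noindent\textbf{Step 3.} \emph{For every path $\phi_t$, the function $t\mapsto|\phi_t|$ is constant.}

Let $H_t$ be the Hamiltonian of the path, and fix $\tau\in[0,1]$. Using a partition of unity, write $H_\tau=F_1+\dots+F_k$ with each $F_j$ compactly supported in one of the balls from Step 1. Consider the path
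\[
\theta_t\coloneqq\phi^{F_1}_{\tau-t}\cdots\phi^{F_k}_{\tau-t}\,\phi_t .
\]
By Step 2 we have $\theta_t\in N\phi_t$, so $|\theta_t|=|\phi_t|$. At $t=\tau$ the first $k$ factors are the identity, so by \eqref{eq:product} the Hamiltonian $K_t$ of $\theta_t$ satisfies
\[
K_\tau=-F_1-\dots-F_k+H_\tau=0.
\]
Since $K$ is smooth and compactly supported, there is a constant $C$ with $\max_M|K_t|\le C|t-\tau|$ for all $t$. Using the arc of $\theta$ between the times $\tau$ and $t$, we obtain
\[
\big||\phi_t|-|\phi_\tau|\big|=\big||\theta_t|-|\theta_\tau|\big|\le d_\alpha(\theta_\tau,\theta_t)\le d^\alpha_{SH}(\theta_\tau,\theta_t)\le C(t-\tau)^2 .
\]
So $t\mapsto|\phi_t|$ is differentiable at $\tau$ with derivative zero. As $\tau$ was arbitrary, the function is constant.

\medskip
Every element of $G$ is joined to $\id$ by a path. Hence $|\cdot|\equiv0$, and $d_\alpha\equiv0$ by right-invariance.\qed

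\subsection{Proof of the second part of Theorem \ref{thm:dichotomy}}\label{sec:loops}

Let $M$ be compact. If $d_\alpha\equiv0$, then $\phi^\alpha_1$ lies in the open ball of radius $1$ about $\id$. By \eqref{eq:ball} we get $\phi^\alpha_1\ll\phi^\alpha_1$, so there is a positive loop.\footnote{A positive loop $\phi_t$ also yields one that is smooth on $\R/\Z$. Take a smooth bijection $\sigma$ of $[0,1]$ with $\sigma'>0$ on $(0,1)$ and all derivatives zero at both ends. Then $u_t=\phi_{\sigma(t)}$ is smooth on $\R/\Z$, and $u_tu_{t+1/2}$ is positive by \eqref{eq:product} and \eqref{eq:time}. This loop is contractible if $\phi_t$ is.}

Conversely, let $\phi_t$ be a positive loop. It is not constant, so $\phi_s\ne\phi_0$ for some $s\in(0,1)$. Its two arcs are positive paths from $\phi_0$ to $\phi_s$ and back. Therefore $\delta^-_\alpha(\phi_0,\phi_s)\le0$ and $\delta^+_\alpha(\phi_0,\phi_s)=\delta^-_\alpha(\phi_s,\phi_0)\le0$. So $d_\alpha(\phi_0,\phi_s)=0$, and the first part gives $d_\alpha\equiv0$. This completes the proof of Theorem \ref{thm:dichotomy}, and with it that of Theorem \ref{thm:main}.\qed

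\subsection{Proof of Theorem \ref{thm:cover}}

Let $\widetilde G$ act on $M$ through $\pi$, and replace each flow above by its lift to a one-parameter subgroup of $\widetilde G$. The hypothesis says that the null subgroup of $\widetilde d_\alpha$ contains an element which moves a point of $M$, and this is all that Step 1 needs. In Step 2, the commutator of $h\psi_sh^{-1}$ and $f$ projects to $\id$ for every $s$ and is trivial for $s=0$. By uniqueness of path lifting it is trivial for every $s$. The rest of Steps 2 and 3 is unchanged.

Finally, the positive loops in $\widetilde G$ are the lifts of the contractible positive loops in $G$. Their projections are not constant, so in Section \ref{sec:loops} we may choose $s$ with $\pi(\phi_s)\ne\pi(\phi_0)$. The argument given there then proves the second assertion.\qed

\begin{thebibliography}{FPR18}

\bibitem[AA23]{aa23} S.~Allais and P.-A.~Arlove, \emph{Spectral selectors and contact orderability}, arXiv:2309.10578.

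\bibitem[Ban97]{ban97} A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, Dordrecht, 1997.

\bibitem[BIP08]{bip08} D.~Burago, S.~Ivanov, and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.

\bibitem[CN20]{cn20} V.~Chernov and S.~Nemirovski, \emph{Interval topology in contact geometry}, Commun. Contemp. Math. \textbf{22} (2020), arXiv:1810.01642.

\bibitem[EP93]{ep93} Y.~Eliashberg and L.~Polterovich, \emph{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms}, Internat. J. Math. \textbf{4} (1993), 727--738.

\bibitem[EP00]{ep00} Y.~Eliashberg and L.~Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. \textbf{10} (2000), 1448--1476.

\bibitem[FPR18]{fpr18} M.~Fraser, L.~Polterovich, and D.~Rosen, \emph{On Sandon-type metrics for contactomorphism groups}, Ann. Math. Qu\'e. \textbf{42} (2018), 191--214.

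\bibitem[Gei08]{gei08} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[HS24]{hs24} J.~Hedicke and E.~Shelukhin, \emph{Non-orderability and the contact Hofer norm}, arXiv:2411.19887.

\bibitem[Nak23]{nak23} L.~Nakamura, \emph{A new metric on the contactomorphism group of orderable contact manifolds}, arXiv:2307.10905.

\bibitem[Ryb10]{ryb10} T.~Rybicki, \emph{Commutators of contactomorphisms}, Adv. Math. \textbf{225} (2010), 3291--3326.

\bibitem[She17]{she17} E.~Shelukhin, \emph{The Hofer norm of a contactomorphism}, J. Symplectic Geom. \textbf{15} (2017), 1173--1208.

\bibitem[SS24]{ss24} B.~Serraille and V.~Stojisavljevi\'c, \emph{On certain $C^0$-aspects of contactomorphism groups}, arXiv:2411.11422.

\bibitem[Tsu08]{tsu08} T.~Tsuboi, \emph{On the simplicity of the group of contactomorphisms}, Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 491--504.

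\end{thebibliography}

\end{document}
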